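\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Ex}{\mathbb{E}}

\title{Decomposing cubic graphs into isomorphic forests of short paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Addressing a 1987 conjecture of Wormald, Kronenberg, Letzter, Pokrovskiy and Yepremyan showed that every large connected cubic graph with an even number of edges is the edge-disjoint union of two isomorphic linear forests. We give a short, self-contained proof of their theorem. It also shows that the paths can be taken to have bounded length, which answers a question of theirs for these graphs. The only tool used is the second moment method.
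\end{abstract}

\section{Introduction}

When the edges of a graph are split into a few parts, how simple can the parts be, and how similar? For cubic graphs, Akiyama, Exoo and Harary~\cite{AEH} showed in 1980 that there is always a decomposition into two \emph{linear forests}, that is, vertex-disjoint unions of paths. In 1987 Wormald~\cite{Wormald} proposed that these can be made isomorphic whenever the number of edges is even.

\begin{conjecture}[Wormald]\label{conj}
Every cubic graph of order divisible by $4$ decomposes into two isomorphic linear forests.
\end{conjecture}

Kronenberg, Letzter, Pokrovskiy and Yepremyan~\cite{KLPY} proved this for large connected graphs, with paths of length $O(\log n)$, and asked whether a constant bound on the lengths is possible. We give a much shorter proof of their theorem, which provides such a bound.

\begin{theorem}\label{thm:main}
There is a constant $c$ with the following property. If $n$ is a sufficiently large multiple of $4$, then every connected cubic graph on $n$ vertices decomposes into two isomorphic linear forests whose paths have length at most $c$.
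\end{theorem}

Before~\cite{KLPY}, Conjecture~\ref{conj} had been verified for special classes of graphs~\cite{BFHP,FTVW,Wormald}. Schreib~\cite{Schreib} recently found arbitrarily large disconnected counterexamples, so connectivity cannot simply be dropped from Theorem~\ref{thm:main}. The vertex analogue, Ando's conjecture, was proved for large connected graphs by Das, Pokrovskiy and Sudakov~\cite{DPS}, and very recently in full by Solganik, Yurov, Mamleev, Iarochkin and Shapko~\cite{SYMIS}.

If the forests need not be isomorphic, bounded path lengths have long been known to suffice. Jackson and Wormald~\cite{JW} obtained the bound $18$, Aldred and Wormald~\cite{AW} lowered it to $9$, and Thomassen~\cite{Thomassen} reached the optimal value $5$. Both~\cite{DPS} and~\cite{KLPY} start from Thomassen's theorem. We start instead from a direct construction, which already gives the following strengthening of the approximate result in~\cite{KLPY}.

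\begin{theorem}\label{thm:approx}
Every cubic graph on $n$ vertices decomposes into two linear forests with paths of length at most $18$, such that for each $t$ their numbers of components of order $t$ differ by $O(\sqrt n)$.
\end{theorem}

\section{Notation}

Throughout, $G$ is a simple cubic graph on $n$ vertices, and $B(v,r)$ is the subgraph induced by the vertices at distance at most $r$ from $v$. The \emph{order} of a path counts its vertices and the \emph{length} counts its edges. A \emph{colouring} is a red-blue edge-colouring, and its \emph{components} are the monochromatic components. A vertex \emph{sees} the colours of its edges. To \emph{flip} a set of edges is to change the colour of each of them.

A colouring of $G$ is \emph{linear} if all its components are paths. Each vertex is then an end of a component of one colour and an inner vertex of a component of the other. In particular, both forests are spanning, and there are $n/2$ components altogether.

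We count components in the free abelian group with basis $[2],[3],\dots$. The \emph{imbalance} of a linear colouring $\chi$ is $D(\chi)=\sum_t d_t[t]$, where $d_t$ is the number of red components of order $t$ minus the number of blue ones. Thus the two forests are isomorphic exactly when $D(\chi)=0$. We write $\|\cdot\|$ for the $\ell_1$-norm, and put
\[
\Lambda=\Big\{\sum_{t=2}^{19}d_t[t]\;:\;\sum_t t\,d_t=0\ \text{ and }\ \sum_t d_t\text{ is even}\Big\}.
\]
By the previous paragraph, if $4\mid n$ and all components of $\chi$ have order at most $19$, then $D(\chi)\in\Lambda$.

\section{Proof overview}

We keep the two-stage plan of~\cite{DPS,KLPY}: a random colouring has small imbalance, which is then removed by local changes near geodesics.

\subsection{The approximate result}

In~\cite{KLPY} the random colouring needs several further rounds to break cycles and long paths. In Section~\ref{sec:approx} we deal with both before making any random choice. We construct one colouring and divide the edges into small blocks, so that flipping \emph{any} set of blocks leaves only short paths. Flipping the blocks at random then gives imbalance $O(\sqrt n)$.

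\subsection{From approximate to exact result}

Most of~\cite{KLPY} is spent on building explicit gadgets, whose effect on the imbalance is known, and on protecting them during the random process. We show in Section~\ref{sec:exact} that it is enough to know the \emph{group generated} by the effects of all recolourings near a vertex. If this group contains $\Lambda$, the imbalance can be cancelled after the random step. Working in oppositely coloured balls after the random step is an idea from~\cite{DPS}, and the use of a generated group is in the spirit of lattice-based absorption (see~\cite{Han}).

To find the group, we cut a long red path in two places. Comparing the four colourings with neither, one or both of the cuts cancels their unknown side effects, and isolates the segment between them (Section~\ref{sec:cuts}). So the only structure we have to build is one long red path (Section~\ref{sec:path}).

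\section{Proof of approximate version}\label{sec:approx}

The main result of this section is the following.

\begin{lemma}\label{lem:blocks}
Every cubic graph $G$ has a colouring $\chi_0$ and a partition of its edges into \emph{blocks} such that
\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B1} every vertex is incident with a red edge and a blue edge from the same block,
\item\label{B2} any two vertices of a block are at distance at most $40$ in $G$,
\item\label{B3} flipping any set of blocks yields a linear colouring with components of order at most $19$.
\end{enumerate}
\end{lemma}

We first need a simple decomposition into trails, of the kind called \emph{normal} in~\cite{FV}. Both proofs use a device from Kotzig's decomposition of a cubic graph with a perfect matching into paths of length three (see~\cite{BF}): orient some disjoint cycles, and let each of their vertices take its outgoing edge.

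\begin{lemma}\label{lem:trails}
Let $H$ be a multigraph, possibly with loops, with all degrees in $\{1,3\}$. Then $E(H)$ can be partitioned into trails of length at most $4$ so that every vertex of degree $3$ occurs as an inner vertex of a trail.
\end{lemma}

\begin{proof}
Take a maximal family of edge-disjoint cycles, allowing lengths $1$ and $2$, and orient each cyclically. These cycles are vertex-disjoint, and the other edges form a spanning forest with degrees in $\{1,3\}$. Root each of its trees at a leaf. Partition the forest into paths: the edge at each root, and the two child edges of each non-leaf. Every vertex on a cycle is a leaf, so it is an end of exactly one of these paths. Extend that path by the cycle edge leaving the vertex.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
As above, decompose $G$ into vertex-disjoint oriented cycles and a spanning forest $F$ with degrees in $\{1,3\}$, whose leaves are the vertices of the cycles. Root each tree of $F$ at a leaf.

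\paragraph{Colouring the forest.}
Call a vertex \emph{rigid} if its depth is even and positive and it has a grandchild. Colour $F$ from the roots downwards. At a rigid vertex, give both child edges the colour opposite to that of the parent edge. At any other non-leaf, give the two child edges different colours. A descending path of length $4$ has a rigid second or third vertex, so it is not monochromatic. Hence the monochromatic components of $F$ are paths of length at most $6$.

Divide $F$ into \emph{pieces} as follows. The edge at each root is a piece. Each non-rigid non-leaf $w$ gives a piece consisting of the child edges of $w$ and of its rigid children. This is a partition, as the parent of a rigid vertex is a non-rigid non-leaf. Each colouring rule involves only one piece, so flipping pieces preserves the rules. A rigid vertex has at most one leaf child, so each piece contains at most two leaves of $F$.

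\paragraph{Colouring the cycles.}
For each leaf $u$, add the cycle edge leaving $u$ to the piece containing the $F$-edge at $u$, and colour it oppositely to that edge. Every piece is now connected and has at most eight edges, at most two of them on cycles. Every vertex sees both colours within one piece.

\paragraph{Forming the blocks.}
Choose a maximal family of disjoint \emph{triples}, each consisting of three consecutive edges of a cycle. Every cycle contains a triple. So do any seven consecutive edges of a cycle, since the middle three meet one.

Form a multigraph $H$ with a vertex for each triple and an edge for each piece. For every edge of $G$ that lies in a piece $A$ and a triple $T$, place one end of $A$ at $T$. All remaining ends are placed at new vertices of degree $1$. Triples have degree $3$, so Lemma~\ref{lem:trails} applies. When one of its trails passes through a triple, it singles out two edges of that triple, lying in consecutive pieces. Going along the trail, flip its pieces as necessary so that each such pair of edges gets different colours. Call the resulting colouring $\chi_0$, and let the union of the pieces on each trail be a block.

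Property~\ref{B1} is clear. A block consists of at most four pieces, with consecutive ones at distance at most $1$, which gives~\ref{B2}. For~\ref{B3}, flip any set of blocks. No triple is monochromatic, so the red cycle edges form vertex-disjoint directed paths of length at most $6$. At each vertex of such a path other than the last, the outgoing edge is red, and so the $F$-edge is blue. Thus the red graph arises from the red part of $F$ by attaching pendant paths of length at most $6$ at distinct leaves of $F$. Its components are therefore paths of length at most $18$. The same holds for blue.
\end{proof}

Theorem~\ref{thm:approx} follows from~\ref{B3} and the next lemma.

\begin{lemma}\label{lem:random}
Obtain $\chi$ from $\chi_0$ by flipping each block independently with probability $1/2$. Then $\Ex\|D(\chi)\|=O(\sqrt n)$.
\end{lemma}

\begin{proof}
Fix $t\le19$. For a vertex $u$, let $X_u$ be $1/2$ if the component ending at $u$ is red and of order $t$, let it be $-1/2$ if that component is blue and of order $t$, and let it be $0$ otherwise. Then $d_t=\sum_uX_u$, and $\Ex X_u=0$ by the symmetry between the colours. Since $X_u$ is determined by the colours in $B(u,19)$, property~\ref{B2} shows that $X_u$ and $X_w$ are independent when $u$ and $w$ are at distance more than $80$. Hence $\Ex d_t^2=O(n)$.
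\end{proof}

\section{Exact solution}\label{sec:exact}

From now on $G$ is connected, and we fix $\chi_0$ and the blocks given by Lemma~\ref{lem:blocks}. In this section we state the two remaining lemmas and deduce Theorem~\ref{thm:main}.

\begin{definition}
An \emph{$r$-patch} at a vertex $v$ is a linear colouring $\psi$ of $G$ that agrees with $\chi_0$ on all edges outside $B(v,r)$. Its \emph{effect} is $D(\psi)-D(\chi_0)$. Let $W(v,r)$ be the set of effects of $r$-patches at $v$, and let $\Gamma(v,r)$ be the group it generates.
\end{definition}

Monochromatic paths of $\chi_0$ have length at most $18$, which gives the following.

\begin{observation}\label{obs:local}
Suppose that a colouring $\psi$ agrees with $\chi_0$ outside $B(v,r)$. Then $\psi$ and $\chi_0$ have the same components disjoint from $B(v,r)$, and all their other components lie in $B(v,r+18)$.
\end{observation}

Here is the key lemma.

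\begin{lemma}\label{lem:key}
There is an absolute constant $r$ such that, if $n$ is large, then $\Lambda\subseteq\Gamma(v,r)$ for every vertex~$v$.
\end{lemma}

We derive it in Section~\ref{sec:cuts} from the following lemma, which is proved in Section~\ref{sec:path}.

\begin{lemma}\label{lem:path}
For every $N\ge4$ there is $r=r(N)$ such that the following holds if $n$ is large in terms of $N$. At every vertex $v$ there is an $r$-patch with a red path $P\subseteq B(v,r)$ of length at least $N$, such that any two inner vertices of $P$ joined by a blue path of length at most $2$ are at distance at most $2$ along $P$.
\end{lemma}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:key}]
Take $r$ from Lemma~\ref{lem:key}. By Observation~\ref{obs:local}, all effects of $r$-patches lie in a finite set that does not depend on $G$. So there are boundedly many possibilities for $W(v,r)$, and some set $W$ occurs for $\Omega(n)$ vertices. Among these, greedily choose a set $U$ of $\Omega(n)$ vertices at pairwise distance more than $2r+80$.

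Let $\chi$ be the random colouring from Lemma~\ref{lem:random}. Call $v\in U$ \emph{positive} if no edge of $B(v,r+19)$ was flipped, and \emph{negative} if all of them were. Each of these events has probability $\Omega(1)$, and by~\ref{B2} different vertices of $U$ behave independently. By Chebyshev's and Markov's inequalities, we can fix an outcome with $\Omega(n)$ positive vertices, $\Omega(n)$ negative vertices and $\|D(\chi)\|=O(\sqrt n)$.

As $4\mid n$, we have $D(\chi)\in\Lambda$. Fix a basis of $\Lambda$. By Lemma~\ref{lem:key}, each basis vector is an integer combination of elements of $W$, and the coefficients can be taken to be $O(1)$ because there are only finitely many possible sets $W$. Hence
\[
-D(\chi)=\sigma_1w_1+\dots+\sigma_kw_k,\qquad\text{with }w_i\in W,\ \sigma_i\in\{1,-1\}\text{ and }k=O(\sqrt n).
\]
Since $n$ is large, there are distinct $v_1,\dots,v_k\in U$ such that $v_i$ is positive if $\sigma_i=1$ and negative if $\sigma_i=-1$. Recolour each ball $B(v_i,r)$ according to an $r$-patch at $v_i$ with effect $w_i$, interchanging red and blue if $v_i$ is negative.

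Up to this interchange, the components meeting $B(v_i,r)$ were those of $\chi_0$ and are now those of the patch, by Observation~\ref{obs:local}. They lie in the pairwise disjoint balls $B(v_i,r+18)$, and no other component changes. So the new colouring is linear, its paths have bounded length, and its imbalance is $D(\chi)+\sum_i\sigma_iw_i=0$.
\end{proof}

\section{Cutting a long path (Lemma~\ref{lem:key})}\label{sec:cuts}

We use a single operation on linear colourings. Switches like its two cases also appear in~\cite{KLPY}, where they are used to break paths and cycles.

\begin{definition}
Let $xy$ be an edge of a red component $R$, with $x$ and $y$ both inner vertices of $R$. To \emph{cut $R$ at $xy$, keeping $x$}, do the following.
\begin{enumerate}[label=\rm(C\arabic*)]
\item\label{C1} If the blue components ending at $x$ and $y$ are distinct, flip $xy$. We say that the cut \emph{uses} these two components.
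\item\label{C2} If $x$ and $y$ are the ends of one blue component $Q$, let $yz$ be the edge of $Q$ at $y$. Then $z$ is an inner vertex of $Q$, and so is an end of a red component $Z$. Provided that $Z\ne R$, flip $xy$ and $yz$. This cut \emph{uses} $Q$ and $Z$.
\end{enumerate}
Blue components are cut in the same way, with the colours interchanged.
\end{definition}

In~\ref{C1} two blue paths merge. In~\ref{C2} the path $Q$ is replaced by another path on the same vertices, and $Z$ is joined to the part of $R-xy$ containing $y$. In both cases the colouring stays linear, and the part of $R-xy$ containing $x$ becomes a component.

Below, $\equiv$ denotes congruence modulo $\Gamma(v,r)$. Note that $D(\psi)\equiv D(\psi')$ for any two $r$-patches $\psi,\psi'$ at $v$.

\begin{lemma}\label{lem:affine}
For every $K\ge3$ there is $r=r(K)$ such that the following holds if $n$ is large in terms of $K$. For every vertex $v$ there are vectors $\alpha,\beta$ with $[t]\equiv t\alpha+\beta$ for all $2\le t\le K$.
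\end{lemma}

\begin{proof}
Take a patch $\psi$ and a path $P$ from Lemma~\ref{lem:path} with $N=1000K$. Let $R=p_1\dots p_m$ be the red component containing $P$. At most $20$ vertices are within distance $2$ in $G$ of an end of $R$, so the interior of $P$ has a subpath $I$ of length $40K$ avoiding all of them. We will only flip edges within distance $3$ of $I$, so all colourings below are $r$-patches at $v$ for a suitable $r=r(K)$.

For $p_i\in I$, let $Q_i$ be the blue component ending at $p_i$. For an edge $e_i=p_ip_{i+1}$ of $I$, let $\lambda_i$ be the cut at $e_i$ keeping $p_{i+1}$, and let $\rho_i$ be the cut at $e_i$ keeping $p_i$. Both are defined, since no end of $R$ has a neighbour on $I$. Call two cuts \emph{independent} if no component is used by both. Observe that
\begin{enumerate}[label=\rm(U\arabic*)]
\item\label{U1} a cut at $e_i$ uses a blue component only if that component ends at $p_i$ or $p_{i+1}$;
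\item\label{U2} a cut at $e_i$ uses a red component only if one of its ends is an inner vertex of $Q_i=Q_{i+1}$, and this end determines $i$.
\end{enumerate}

\begin{claim}\label{claim:edge}
After possibly changing $\psi$ by one cut that does not affect $R$, and possibly reversing the labelling of $R$, there is an edge $e_i$ within two steps of the middle of $I$ such that $\lambda_i$ is independent of each of $\rho_{i+2},\dots,\rho_{i+K}$.
\end{claim}

\begin{proof}
Let $p$ be the middle vertex of $I$, and let $Q$ be the blue component ending at $p$. Suppose first that $Q=pxy\dots$ has length at least $3$ and both ends on $I$. The red components ending at $x$ and $y$ differ from $R$, by the choice of $I$. Cut $Q$ at $xy$, keeping $x$. This is allowed, because in case~\ref{C2} the vertex $z$ lies on the red component ending at $y$, and so is not an end of $Q$. The cut does not affect $R$, and the blue component at $p$ becomes the edge $px$, with $x\notin R$.

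We may therefore assume that $Q$ has only one end on $I$, or has length at most $2$. By Lemma~\ref{lem:path}, one of the following cases holds.
\begin{enumerate}[label=\textbf{\Roman*.}]
\item \emph{$Q$ has only one end on $I$.} Choose an edge $pp'$ of $I$. The blue components at $p$ and $p'$ are distinct, and together they have at most one further end on $I$. Label $R$ so that this end, if it exists, precedes $pp'$. By~\ref{U1} we can take $e_i=pp'$.
\item \emph{The ends of $Q$ are $p_{i-1}$ and $p_{i+1}$ for some $i$.} Reversing $R$ if necessary, we may assume that $Q_i$ has no end on $I$ after $p_i$. The cut $\lambda_i$ uses $Q_i$ and $Q_{i+1}=Q$, so we are done by~\ref{U1}.
\item \emph{$Q=p_izp_{i+1}$ for some $i$.} Both cuts at $e_i$ use $Q$ and the red component $Z$ ending at $z$. By~\ref{U2}, there is at most one other edge of $I$ at which a cut uses $Z$. Label $R$ so that this edge, if it exists, precedes $e_i$. Then $\rho_{i+2},\dots,\rho_{i+K}$ do not use $Z$, and by~\ref{U1} they do not use $Q$.\qedhere
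\end{enumerate}
\end{proof}

Suppose that $\lambda_h$ and $\rho_j$ are independent, where $j\ge h+2$. They can then be performed together, and the result is linear. Indeed, $R$ falls into three parts, the middle one becomes a component of order $j-h$, and each outer part and each used component is treated exactly as under the corresponding single cut. Hence performing $\lambda_h$, $\rho_j$ or both changes $D(\psi)$ by
\[
[m-h]-[m]+\xi,\qquad [j]-[m]+\eta,\qquad [j-h]-[m]+\xi+\eta,
\]
respectively. Here $\xi$ accounts for $p_1\dots p_h$ and the components used by $\lambda_h$, and $\eta$ accounts for $p_{j+1}\dots p_m$ and the components used by $\rho_j$. All three changes lie in $\Gamma(v,r)$. Subtracting the first two from the third gives
\begin{equation}\label{eq:two}
[j-h]\equiv[j]+[m-h]-[m].
\end{equation}

Take $i$ from Claim~\ref{claim:edge}. The cuts $\rho_{i+2},\dots,\rho_{i+K}$ use fewer than $2K$ components. By~\ref{U1} and~\ref{U2}, each of these is used by $\lambda_h$ for at most four values of $h$. At least $20K-2$ edges of $I$ precede $e_i$, so there are two consecutive ones, $e_h$ and $e_{h+1}$, such that $\lambda_h$ and $\lambda_{h+1}$ are both independent of each of $\rho_{i+2},\dots,\rho_{i+K}$.

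Let $2\le t<K$ and put $j=i+t$. Applying~\eqref{eq:two} first to the pairs $(i,j)$ and $(i,j+1)$, and then to the pairs $(h,j)$ and $(h+1,j+1)$, we obtain
\[
[t+1]-[t]\equiv[j+1]-[j]\equiv[m-h]-[m-h-1].
\]
The right-hand side does not depend on $t$. Call it $\alpha$, and put $\beta=[2]-2\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Lemma~\ref{lem:path} with $N=4$ gives a patch $\psi$ at $v$ with three consecutive inner vertices $x,y,z$ on the red path $P$. The blue component ending at $y$ cannot end at both $x$ and $z$, so~\ref{C1} applies at $xy$ or at $yz$. Let $\psi'$ be the result. By Observation~\ref{obs:local}, the orders of the components of $\psi$ and $\psi'$ are bounded by an absolute constant $K\ge19$. Apply Lemma~\ref{lem:affine} with this $K$, increasing $r$ if necessary so that $\psi$ and $\psi'$ are $r$-patches.

The cut splits a red path into paths of orders $a,a'$, say, and merges blue paths of orders $b,b'$. Therefore
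\[
0\equiv D(\psi')-D(\psi)=\big([a]+[a']-[a+a']\big)+\big([b]+[b']-[b+b']\big)\equiv2\beta.
\]
It follows that every $\sum_td_t[t]\in\Lambda$ is congruent to $\big(\sum_ttd_t\big)\alpha+\big(\sum_td_t\big)\beta\equiv0$.
\end{proof}

\section{A red path along a geodesic (Lemma~\ref{lem:path})}\label{sec:path}

In a partial colouring, call a vertex \emph{safe} if it sees both colours or has at most one coloured edge. If an unsafe vertex has exactly two coloured edges, \emph{forcing} at it means giving its third edge the other colour. Safety, forcing around a geodesic and the leaf count in Claim~\ref{claim:safe} are ideas from~\cite{KLPY}. The analysis is short here because we need no control over the blue components.

\begin{proof}[Proof of Lemma~\ref{lem:path}]
As $G$ is connected and large, some vertex is at distance exactly $N$ from $v$. Let $P_0=q_0\dots q_N$ be a shortest path from $v$ to it. If a vertex $w\notin P_0$ has three neighbours on $P_0$, they are consecutive, say $q_{i-1},q_i,q_{i+1}$. We then call $\{q_{i-1},q_i,w,q_{i+1}\}$ a \emph{diamond}. Since $G$ is cubic, distinct diamonds are disjoint. Form $P$ from $P_0$ by replacing $q_iq_{i+1}$ with $q_iwq_{i+1}$ in every diamond. The chords of $P$ are then the edges $q_{i-1}w$ and $q_iq_{i+1}$ of the diamonds.

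The last requirement of the lemma holds in any colouring in which $P$ is red. Indeed, the ends of a chord are at distance $2$ along $P$. The chords form a matching, so a path of length $2$ in $G-E(P)$ between inner vertices of $P$ uses no chord. Its ends thus lie in no diamond, and they are within distance $2$ on $P_0$, hence also on $P$. It remains to find a patch in which $P$ is red, which we do in three stages.

\paragraph{Stage I. Colouring around $P$.}
Colour $P$ red and its chords blue. At each vertex of $P$ not on a chord, colour one edge leaving $P$ blue, and direct it away from $P$. Every vertex of $P$ now sees both colours. Next, force for as long as possible, directing each new edge away from the vertex at which it was forced.

When we force at a vertex, its two coloured edges are directed towards it. After $f$ steps there are at most $|V(P)|+f$ directed edges, so $2f\le|V(P)|+f$. Hence the process ends with a partial colouring $\phi$ whose edges form a connected graph $G_\phi$ with $O(N)$ edges.

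\begin{claim}\label{claim:safe}
Every vertex is safe in $\phi$.
\end{claim}

\begin{proof}
An unsafe vertex $w$ lies outside $P$ and has three edges of the same colour, all directed towards it. Let $T$ be the union of the directed paths that end at $w$ and have no inner vertex on $P$. All out-degrees are at most $1$, and that of $w$ is $0$, so $T$ is a tree. Its vertices outside $P$ have degree $3$ in $T$. Its vertices on $P$ are leaves, and they lie on $P_0$ because they are on no chord. Colours alternate along each path from a leaf to $w$, starting with blue. So the distances in $T$ from the leaves to $w$ all have the same parity.

If $T$ has $k$ non-leaves, then it has $k+2$ leaves. Two of these are at distance at least $k+1$ on $P_0$, and hence in $T$. The path between them in $T$ contains all $k$ non-leaves, so every non-leaf is adjacent in $T$ to a leaf. By parity, no two non-leaves are adjacent in $T$, that is, $k=1$. But then $w$ has three neighbours on $P_0$, so $w\in P$, a contradiction.
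\end{proof}

\paragraph{Stage II. Extending the colouring.}
Colour every block that is vertex-disjoint from $G_\phi$ according to $\chi_0$. The vertices of $G_\phi$ receive no new coloured edges. At any other vertex, the two edges given by~\ref{B1} are both coloured or both uncoloured. So all vertices are still safe.

If some edge is uncoloured, choose one, $uw$, such that $u$ already sees a colour, and colour it so that $u$ sees both. Only $w$ can now be unsafe, and in that case it has exactly two coloured edges. Force at $w$, apply the same reasoning to the other end of the forced edge, and continue until all vertices are safe again. Repeating this gives a colouring of $G$ in which $P$ is red and every vertex sees both colours. By~\ref{B2}, it agrees with $\chi_0$ outside $B(v,r')$ for some $r'=O(N)$.

\paragraph{Stage III. Removing cycles.}
The components are now paths and cycles, and by Observation~\ref{obs:local} the cycles lie in $B(v,r'+18)$. We break them one at a time (compare~\cite{AC}). Each has two consecutive edges $xy,yz$ outside $P$: a monochromatic cycle containing an edge of $P$ contains all of $P$, and the ends of $P$ are at distance $N$ in $G$. The vertices $x,y,z$ are ends of paths of the other colour, and at least one of $xy,yz$ joins two different such paths. Flip that edge. This destroys the cycle and creates no new one, and every vertex still sees both colours. We finish with an $(r'+18)$-patch in which $P$ is red.
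\end{proof}

\section{Concluding Remarks}

Two extensions sketched in~\cite{KLPY} also follow from our proof, again with paths of bounded length.

First, let $G$ be large and connected with $n\equiv2\pmod4$. In the proof of Theorem~\ref{thm:main} we then have $D(\chi)-2[2]+[4]\in\Lambda$, and we can cancel this vector instead of $D(\chi)$. The two forests agree except for two extra single edges in red and one extra path of length $3$ in blue.

Second, in Theorem~\ref{thm:main} it suffices that one connected component of $G$ is large. Among the connected components that are too small for Lemma~\ref{lem:key}, remove isomorphic pairs for as long as possible, giving the two members of each pair opposite linear colourings. The remaining graph is large, its order is divisible by $4$, and the conclusion of Lemma~\ref{lem:key} holds at all but boundedly many of its vertices. This is all that the proof of Theorem~\ref{thm:main} requires.

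\section{Open Problems}

Our argument needs $n$ to be very large, and the counterexamples in~\cite{Schreib} are disconnected. So the following remains open.

\begin{problem}
Does Conjecture~\ref{conj} hold for every connected cubic graph?
\end{problem}

We have not tried to optimise the bound on the path lengths. Abreu, Goedgebeur, Labbate and Mazzuoccolo~\cite{AGLM} asked whether length $4$ suffices in Conjecture~\ref{conj}, which suggests the following.

\begin{problem}
What is the least $c$ for which Theorem~\ref{thm:main} holds? Can one take $c=4$?
\end{problem}

\end{document}
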